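# The sharp Sobolev threshold for Poincaré duality on proper $LT$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takata constructed a $KK$-theoretic Poincaré duality homomorphism for an $L^2_k$ proper $LT$-space acted on by $L^2_m$ loops, and evaluated it on one class when $m>k+4$. He conjectured that the homomorphism is invertible, and that this class extends to $m=k$. We prove that the homomorphism is an isomorphism for every $m>k+\frac12$, and that its domain is zero for $k\le m\le k+\frac12$. This proves the conjectured invertibility and disproves the second conjecture. The result holds for tori of any rank, with coefficients, and without a $\mathrm{Spin}^c$ hypothesis.

## 1. Introduction

### The setting

Let $T$ be a torus with an inner product on its Lie algebra $\mathfrak t$, and put $\Gamma=T\times\pi_1(T)$. For $k\ge\frac12$, let $U_k$ be the Hilbert space of mean-zero loops in $\mathfrak t$ with norm
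$$\|f\|^2=\frac1\pi\int\big|\,|d/d\theta|^kf\big|^2\,d\theta .$$
The $L^2_k$ loop group is $LT_k=\Gamma\times U_k$.

A proper $LT$-space [T2, §4.1] is a Riemannian product $\mathcal M_k=X\times U_k$. Here $X$ is the $\pi_1(T)$-cover of a compact Riemannian $T$-manifold $M_0$ determined by an invariant map $M_0\to T$. Hamiltonian $LT$-spaces are examples.

We twist by a cocycle
$$\tau\big((\gamma,g),(\gamma',g')\big)=\tau_0(\gamma,\gamma')\,e^{i\omega(g,g')}. \tag{1}$$
Here $\tau_0$ is a continuous normalized $U(1)$-valued 2-cocycle on $\Gamma$, and $\omega(g,g')=\frac1\pi\int\langle \ell g,dg'\rangle$ for a symmetric endomorphism $\ell$ of $\mathfrak t$. This includes Takata's twist and all its powers.

Fix $0<\varepsilon<\infty$ such that the injectivity radius of $X$ exceeds $2\varepsilon$. Let $\mathcal S=C_0(-\varepsilon,\varepsilon)$, graded by parity. Yu's algebra $\mathcal A(\mathcal M_k)$ is generated by Bott homomorphisms $\beta_z:\mathcal S\to\mathcal A(\mathcal M_k)$, $z\in\mathcal M_k$; see [GWY] and [T2, §5.1].

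Let $B$ be a separable graded $\Gamma$-$C^*$-algebra, on which $U_m$ acts trivially. For $m\ge k$, Takata's Poincaré duality homomorphism is
$$\mathrm{PD}_m:KK^\tau_{LT_m}(\mathcal A(\mathcal M_k),B)\longrightarrow RKK^\tau_{LT_m}(\mathcal M_m;\mathcal S,B).$$
The target is the group of equivariant fields of Kasparov $(\mathcal S,B)$-cycles over $\mathcal M_m$ [T2, §4.3]. The map is the product with the field of homomorphisms $\{\beta_z\}$, that is, the pull-back
$$(E,\pi,F)\longmapsto\{(E,\pi\circ\beta_z,F)\}_{z\in\mathcal M_m}.$$

### Previous results

Takata [T2] treats $T=S^1$, $B=\mathcal S$, $k>\frac12$, and $M_0$ even-dimensional and $\mathrm{Spin}^c$. Let $\mathcal L$ be a $\tau$-twisted equivariant line bundle. Building on [T1], he constructs an index element $[\widetilde{\mathcal D}]$ for $m>k+4$ and proves
$$\mathrm{PD}_m[\widetilde{\mathcal D}]=1_{\mathcal S}\otimes[\mathcal L]. \tag{2}$$
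This is part (1) of his Main Theorem, which he states for the limit groups $\mathbb{KK}_{LT}=\varinjlim_m KK_{LT_m}$. His Kasparov product requires passing from $m$ to a larger exponent.

He ends with two conjectures [T2, §6.4]. Part (4) of the first asserts that PD is invertible. The second asserts that $[\widetilde{\mathcal D}]$ is the restriction of an $LT_k$-equivariant class.

The later paper [T3] uses the homomorphism PD for loop spaces. The 2026 paper [T4] constructs a different duality homomorphism $K_*^{geo}(\mathcal M)\to K_*(\mathcal A(\mathcal M))$ and proves it nonzero in certain cases. To my knowledge, neither injectivity nor surjectivity of PD was known for a proper $LT$-space, and its domain had not been computed.

### New results

**Theorem A.** Let $m\ge k\ge\frac12$.

1. If $m>k+\frac12$, then $\mathrm{PD}_m$ is an isomorphism.
2. If $m\le k+\frac12$, then $KK^\tau_{LT_m}(\mathcal A(\mathcal M_k),B)=0$.

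In both cases the target of $\mathrm{PD}_m$ is isomorphic to $RKK^{\tau_0}_\Gamma(X;\mathcal S,B)$.

Since $\mathcal S$ is $KK$-equivalent to $\mathbb C^2$, this computes Takata's groups:
$$KK^\tau_{LT_m}(\mathcal A(\mathcal M_k),\mathcal S)\cong
\begin{cases}RK^{\tau_0}_\Gamma(X)^{\oplus4},& m>k+\frac12,\\ 0,& k\le m\le k+\frac12.\end{cases}$$
Here $RK^{\tau_0}_\Gamma(X)=RKK^{\tau_0}_\Gamma(X;\mathbb C,\mathbb C)$ is twisted representable $K$-theory.

**Corollary B.** In Takata's setting:

1. PD is an isomorphism on $\mathbb{KK}^\tau_{LT}(\mathcal A(\mathcal M_k),\mathcal S)$. The direct limit is attained at every $m>k+\frac12$.
2. For $m\ge k$, the index element comes from an $LT_m$-equivariant class if and only if $m>k+\frac12$, and that class is then unique. In particular, the second conjecture of [T2, §6.4] is false.

Parts (1)–(3) of Takata's first conjecture ask for substitutes for descent and forgetful maps. They are not treated here, and the inverse of PD is constructed without them.

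The proof uses Atiyah's rotation trick [At] and a Bott–Dirac operator with increasing weights, as in [HKT, HK]. From [T2] we take the shrinking Gaussians and the potential rotated by the complex structure. There are two new ingredients:

* An $\ell^2$ commutator estimate (Lemma 4.1) reaches the threshold $\frac12$.
* A rotation moves all but finitely many Fourier modes at every positive time (§5). This lets us form the products we need at a fixed Sobolev exponent.

## 2. Conventions and a theorem on Hilbert spaces

Algebras, modules and commutators are graded. The symbol $\otimes$ denotes the graded tensor product, minimal for $C^*$-algebras. Put $I=[0,1]$.

Let $G$ be a topological group acting continuously on separable $C^*$-algebras $A$ and $B$. A *$G$-cycle with multiplier $\tau$* is a tuple $(E,\pi,F,u)$ consisting of:

* a countably generated Hilbert $B$-module $E$;
* a strongly continuous compatible action $u$ on $E$ with $u_hu_{h'}=\tau(h,h')u_{hh'}$;
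* an equivariant representation $\pi:A\to\mathbb L(E)$;
* an odd operator $F$ such that, for all $z\in\pi(A)$,
$$[F,z],\quad z(F^2-1),\quad z(F-F^*),\quad z(h(F)-F)\ \in\ \mathbb K(E), \tag{3}$$
and the last expression is norm continuous in $h\in G$.

Homotopy classes of cycles form $KK^\tau_G(A,B)$. This is the definition used in [T1, T2]. One can always arrange $F=F^*$ by taking the real part.

Let $H=\ell^2(\mathbb N;\mathbb R^2)$, with vectors written $g=(g_n)_{n\geq1}$, $g_n\in\mathbb R^2$. Let $J$ be rotation by $\pi/2$ in each block. Fix bounded sequences $\rho_n>0$ and $\omega_n\in\mathbb R$, and put
$$V=\Big\{g\in H:\|g\|_V^2=\sum\rho_n^{-2}|g_n|^2<\infty\Big\},\qquad \omega(g,g')=\sum\omega_n\langle Jg_n,g_n'\rangle.$$

Write $c(v)$ for the self-adjoint Clifford generators, with $c(v)^2=|v|^2$. Following [GWY], $\mathcal A(H)$ is the $C^*$-algebra of bounded functions $H\times[0,\infty)\to\mathrm{Cl}(H\oplus\mathbb R)$ generated by
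$$\beta_h(f)(x,t)=f\big(c(x-h,t)\big),\qquad h\in H,\ f\in\mathcal S.$$
Translations act by $\alpha_g\beta_h=\beta_{g+h}$. The element $\beta_h(f)$ is norm continuous in $h$, so the elements with $h\in V$ already generate. In §§2–7 we also allow $\varepsilon=\infty$, which gives the algebra of [HKT].

**Theorem C.** Let $\Gamma$ be any second countable locally compact group, let $G=\Gamma\times V$, and let $\tau$ have the form (1). Let $P$ and $B$ be separable $\Gamma$-$C^*$-algebras. Let $V$ act trivially on $P$ and $B$, and let $\Gamma$ act trivially on $\mathcal A(H)$.

1. If $\sum\rho_n^2<\infty$, then restriction to $\Gamma$ followed by pull-back along $\beta_0\otimes\mathrm{id}$ is an isomorphism
$$\beta^*:KK^\tau_G(\mathcal A(H)\otimes P,B)\to KK^{\tau_0}_\Gamma(\mathcal S\otimes P,B).$$
2. If $\sum\rho_n^2=\infty$, then $KK^\tau_G(\mathcal A(H)\otimes P,B)=0$.

The dividing condition is that the inclusion $V\to H$ be Hilbert–Schmidt. We prove Theorem C in §§3–7 and deduce Theorem A in §8.

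## 3. Vanishing: proof of Theorem C(2)

The argument is an operator version of the classical obstruction to quasi-invariant measures on Hilbert space; compare [Su].

Let $f\in\mathcal S$ have support in $[-R,R]$ with $R<\varepsilon$, and put $a=\beta_0(f)$. Let $e_n$ be a unit vector in the $n$-th block of $H$, and set
$$a_n(x,t)=\langle x,e_n\rangle\, a(x,t).$$
Then $a_n\in\mathcal A(H)$. Indeed, choose $\nu>0$ with $R+\nu<\varepsilon$, and an even $\psi\in\mathcal S$ with $\psi(r)=r^2$ for $|r|\le R+\nu$. Then
$$2\nu a_n=\big(\beta_0(\psi)-\beta_{\nu e_n}(\psi)+\nu^2\big)a.$$

For $b\in P$, put $z=a\otimes b$ and $z_n=a_n\otimes b$. Pointwise calculation gives
$$z_n^*\alpha_g(z)-z^*\alpha_g(z_n)=\langle g,e_n\rangle\, z^*\alpha_g(z),\qquad \sum_{n\le N}z_n^*z_n\le R^2z^*z. \tag{4}$$

Let $(E,\pi,F,u)$ be a cycle, and suppose that $\pi(z)\ne0$. Choose $\eta\in E$ and a state $\varphi$ of $B$ such that $\xi=\pi(z)\eta$ has length 1 for the semi-inner product $(\cdot,\cdot)=\varphi\langle\cdot,\cdot\rangle$. The operators $u_g$, $g\in V$, preserve this semi-inner product.

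Put $\xi_n=\pi(z_n)\eta$. Applying $(\eta,\pi(\cdot)u_g\eta)$ to the identity in (4) gives
$$\langle g,e_n\rangle(\xi,u_g\xi)=(\xi_n,u_g\xi)-(\xi,u_g\xi_n).$$
Choose $\delta>0$ such that $|(\xi,u_g\xi)|\ge\frac12$ whenever $\|g\|_V\le\delta$. Taking $g=\delta\rho_ne_n$ yields $\delta\rho_n\le4(\xi_n,\xi_n)^{1/2}$. The inequality in (4) now gives
$$\sum\rho_n^2\le16R^2/\delta^2.$$

Suppose the sum diverges. Then $\pi(\beta_0(f)\otimes b)=0$ for all compactly supported $f$ and all $b$. By covariance, the same holds for every $\beta_g$, $g\in V$. Hence $\pi=0$, so the cycle is degenerate and represents zero. ∎

## 4. A Dirac operator and an $\ell^2$ estimate

From now on $\sum\rho_n^2<\infty$. Choose $\lambda_n\ge1$ with
$$\lambda_n\to\infty,\qquad\sum\lambda_n^4\rho_n^2<\infty.$$

### One block

On the exterior algebra $\Lambda\mathbb C^2$, put $c=\mathrm{ext}+\mathrm{int}$ and $\hat c=\mathrm{ext}-\mathrm{int}$. Let $e_1,e_2$ be the standard basis of $\mathbb R^2$. On $\mathfrak h=L^2(\mathbb R^2)\otimes\Lambda\mathbb C^2$, with coordinate $q$, set
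$$d=\hat c(e_1)\partial_1+\hat c(e_2)\partial_2+c(Jq).$$
Then
$$d^2=-\partial_1^2-\partial_2^2+|q|^2+\hat c(e_1)c(Je_1)+\hat c(e_2)c(Je_2).$$
The last two terms are commuting traceless self-adjoint involutions whose product is the grading operator. Their joint $(-1,-1)$-eigenspace is therefore one-dimensional and even.

It follows that $d^2$ has eigenvalues $0,2,4,\dots$, each of finite multiplicity. Its kernel is spanned by an even unit vector $\Omega_0=\pi^{-1/2}e^{-|q|^2/2}\otimes\zeta$.

Since $\langle Jq,q\rangle=0$,
$$b:=d\,c(q)+c(q)\,d=\hat c(e_1)c(e_1)+\hat c(e_2)c(e_2).$$
This operator is even and self-adjoint, with $\|b\|\le2$. Since $d\Omega_0=0$,
$$\langle\Omega_0,b\Omega_0\rangle=0. \tag{5}$$

### All blocks

Let $\mathcal H=\bigotimes_n(\mathfrak h,\Omega_0)$, with vacuum vector $\Omega$ and vacuum projection $p$. A subscript $n$ indicates an operator acting in the $n$-th factor.

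The operator $D=\sum\lambda_nd_n$ satisfies $D^2=\sum\lambda_n^2d_n^2$. It is essentially self-adjoint on the span $\mathcal H_{\rm fin}$ of the joint eigenvectors of the $d_n^2$. It has compact resolvent and kernel $\mathbb C\Omega$, and $D^2\ge2$ on $\Omega^\perp$. Put
$$\Phi=\operatorname{sgn}D,\qquad\text{so that }\Phi^2=1-p.$$

Division by the Gaussians identifies $\mathcal H$ with $L^2(\Xi,\mu)\otimes\mathcal F$. Here $\Xi=(\mathbb R^2)^{\mathbb N}$, the measure $\mu$ is the product of the measures $\pi^{-1}e^{-|q_n|^2}dq_n$, and $\mathcal F=\bigotimes_n(\Lambda\mathbb C^2,\zeta)$. The maps $c$ and $\hat c$ extend to Clifford actions of $H$ on $\mathcal F$.

For a real sequence $\sigma\in\ell^2$, write $\sigma q=(\sigma_nq_n)_n$. Then $\int|\sigma q|^2d\mu=\|\sigma\|_2^2$, so $\sigma q\in H$ almost everywhere. Let $C(\sigma)$ be the odd self-adjoint operator of multiplication by $c(\sigma q)$.

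Convergence of $\sigma$ in $\ell^2$ implies convergence of $\sigma q$ in measure. Hence $\sigma\mapsto f(C(\sigma))$ is $*$-strongly continuous for $f\in C_0(\mathbb R)$.

**Lemma 4.1.** If $\sigma$ is finitely supported, then $\Phi C(\sigma)+C(\sigma)\Phi$ extends from $\mathcal H_{\rm fin}$ to a compact operator $R(\sigma)$, and
$$\|R(\sigma)\|\le6\|\lambda\sigma\|_2.$$

*Proof.* Write $C=C(\sigma)$ and $t_n=\lambda_n\sigma_n$. On $\mathcal H_{\rm fin}$, the anticommutator $DC+CD$ equals the bounded self-adjoint operator $S=\sum t_nb_n$.

Let $p_n$ be the projection onto $\Omega_0$ in the $n$-th factor, and let $Q=|D|+p$. Checking on joint eigenvectors gives
$$\|\eta\|^2+\sum_n\|p_n^\perp\eta\|^2\le\|Q\eta\|^2. \tag{6}$$

By (5), $S=S_1+S_2$, where
$$S_1=\sum t_nb_np_n^\perp,\qquad S_2=\sum t_np_n^\perp b_np_n.$$
By Cauchy–Schwarz, both $\|S_1\eta\|^2$ and $\|S_2^*\eta\|^2$ are at most $4\|t\|_2^2\sum\|p_n^\perp\eta\|^2$. Even operators in different factors commute, so
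$$S_2^*S_2-S_2S_2^*\le4\|t\|_2^2.$$
Together with (6), these bounds give $\|SQ^{-1}\|\le4\|t\|_2$. The self-adjoint operator $Q^{-1/2}SQ^{-1/2}$ has the same spectral radius as $SQ^{-1}$. Its norm is therefore at most $4\|t\|_2$.

The operator $Z=\int_0^\infty e^{-rQ}Se^{-rQ}\,dr$ is a norm convergent integral of compact operators. Moreover,
$$|\langle\xi,Z\eta\rangle|\le4\|t\|_2\int_0^\infty\|Q^{1/2}e^{-rQ}\xi\|\,\|Q^{1/2}e^{-rQ}\eta\|\,dr\le2\|t\|_2\|\xi\|\|\eta\|.$$

Let $p_\pm$ be the positive and negative spectral projections of $D$. If $D\xi=\nu\xi$ and $D\eta=\nu'\eta$, then $\langle\xi,S\eta\rangle=(\nu+\nu')\langle\xi,C\eta\rangle$. Comparing matrix coefficients gives
$$\Phi C+C\Phi=2(p_+Zp_++p_-Zp_-)+\Phi Cp+(Cp)^*\Phi.$$
Finally, $Cp$ has rank at most one and norm $\|\sigma\|_2\le\|t\|_2$. ∎

**Corollary 4.2.** For $f\in C_0(\mathbb R)$, the map $\sigma\mapsto[\Phi,f(C(\sigma))]$ is continuous from $\{\sigma:\|\lambda\sigma\|_2<\infty\}$, with the norm $\|\lambda\sigma\|_2$, to $\mathbb K(\mathcal H)$.

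*Proof.* By Lemma 4.1, $R$ extends to a bounded linear map from this space to $\mathbb K(\mathcal H)$. For finitely supported $\sigma$, the space $\mathcal H_{\rm fin}$ is a core for $C=C(\sigma)$, because the Hermite functions span a dense subspace of Schwartz space. Thus, for $z=\pm i$,
$$[\Phi,(z+C)^{-1}]=\Phi(z+C)^{-1}-(z-C)^{-1}\Phi=-(z-C)^{-1}R(\sigma)(z+C)^{-1}.$$
This identity extends to all $\sigma$ by strong limits. The right side is norm continuous in $\sigma$, since $R(\sigma)$ is compact and norm continuous and the resolvents are $*$-strongly continuous. The two resolvent functions generate $C_0(\mathbb R)$. ∎

### Weyl operators

For $v,w\in H$, let $W(v,w)$ be the Weyl operator on $\mathcal H$. In the $n$-th factor $\mathfrak h$ it acts by
$$\phi(q)\mapsto e^{i\langle w_n,\,q-v_n/2\rangle}\phi(q-v_n).$$
This is the Fock representation. It is strongly continuous on $H\oplus H$ [BR, Proposition 5.2.4], and
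$$W(v,w)W(v',w')=e^{\frac i2(\langle w,v'\rangle-\langle v,w'\rangle)}\,W(v+v',w+w').$$

**Lemma 4.3.** If $\lambda v,\lambda w\in H$, then $W(v,w)\Phi W(v,w)^*-\Phi$ is compact. It depends norm continuously on $(\lambda v,\lambda w)\in H\oplus H$.

*Proof.* We have $WDW^*=D+Y$, where
$$Y=-i\hat c(\lambda w)-c(J\lambda v),\qquad\|Y\|^2=\|\lambda v\|^2+\|\lambda w\|^2.$$
For finitely supported $v,w$ this is a direct calculation. The general case follows by strong convergence of resolvents.

Since $D$ has a spectral gap, we can write $\Phi=\frac2\pi\arctan D+f(D)$ with $f\in C_0(\mathbb R)$. The operator $f(D+Y)$ is compact and norm continuous in $Y$. So is
$$\arctan(D+Y)-\arctan D=-\int_1^\infty\operatorname{Re}\big((D+Y+ir)^{-1}Y(D+ir)^{-1}\big)\,dr,$$
because the integrand is compact, continuous in $Y$, and of norm at most $\|Y\|r^{-2}$. ∎

## 5. The rotation

Put $\sigma_n=\lambda_n\rho_n$, so that $\lambda\sigma\in\ell^2$. For $s\in I$, put $r_n(s)=\min(1,ns)$. Define diagonal operators on both $H$ and $V$ by
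$$(K_sg)_n=\sqrt{1-r_n(s)^4}\;g_n,\qquad(L_sg)_n=r_n(s)^2g_n.$$
They are strongly continuous in $s$ and satisfy $K_s^2+L_s^2=1$, $K_0=1$ and $K_1=0$. Their essential property is:
$$\text{for }s\ge s_0>0,\ K_sg\text{ depends only on the blocks }g_n\text{ with }n<1/s_0. \tag{7}$$

Set $C_s=C\big((r_n(s)\sigma_n)_n\big)$. For $g\in V$, set $W_s(g)=W(v,w)$, where
$$v_n=r_n(s)\,\sigma_n^{-1}g_n,\qquad w_n=\omega_nr_n(s)^3\sigma_nJg_n.$$
Then $W_0(g)=1$, and
$$W_s(g)W_s(g')=e^{i\omega(L_sg,L_sg')}W_s(g+g'),\qquad W_s(g)C_sW_s(g)^*=C_s-c(L_sg). \tag{8}$$

Define $\kappa_{s,g}:\mathcal S\to\mathbb L(\mathcal H)$ by
$$\kappa_{s,g}(f)=f\big(C_s-c(L_sg)\big).$$
Let $\mathcal Q$ be the unital $C^*$-algebra generated by the functions $s\mapsto\kappa_{s,g}(f)$, for $g\in V$ and $f\in\mathcal S$. It consists of bounded $*$-strongly continuous functions $I\to\mathbb L(\mathcal H)$. Let $\mathcal Q_1$ be its image under evaluation at $s=1$.

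**Lemma 5.1.**

1. The map $(s,g)\mapsto W_s(g)$ is strongly continuous when $g$ ranges over a closed ball of $V$ with its weak topology.
2. The function $s\mapsto W_s(g)\Phi W_s(g)^*-\Phi$ lies in $C_0((0,1],\mathbb K(\mathcal H))$ and depends continuously on $g\in V$.
3. The algebra $\mathcal Q$ is separable. Every $Y\in\mathcal Q$ satisfies $Y(0)\in\mathbb C1$ and $[\Phi,Y]\in C_0((0,1],\mathbb K(\mathcal H))$.

*Proof.* The maps $V\to H\oplus H$, $g\mapsto(\lambda v,\lambda w)$, are block diagonal, uniformly bounded and strongly continuous in $s$. Lemma 4.3 gives assertion 2.

Since $\lambda_n\to\infty$, boundedness and coordinatewise convergence of $(\lambda v,\lambda w)$ imply norm convergence of $(v,w)$. This gives assertion 1.

By the resolvent identity, $\kappa_{s,g}(f)$ is norm continuous in $(g,f)$, uniformly in $s$. So $\mathcal Q$ is separable. Also $\kappa_{0,g}(f)=f(0)$. The commutator statement holds for the generators with $g=0$ by Corollary 4.2. It follows for all generators from (8) and assertion 2, and hence for all of $\mathcal Q$. ∎

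We use the standard comultiplication $\Delta:\mathcal S\to\mathcal S\otimes\mathcal S$; see [T2, §5.3]. If $\phi_i(f)=f(Z_i)$ for odd self-adjoint operators $Z_1,Z_2$, then
$$(\phi_1\otimes\phi_2)\Delta f=f(Z_1\otimes1+1\otimes Z_2).$$
In particular, $(\mathrm{id}\otimes\mathrm{ev}_0)\Delta=\mathrm{id}$.

**Lemma 5.2.** For each $s\in I$ there is a $*$-homomorphism $\Pi_s:\mathcal A(H)\to\mathcal A(H)\otimes\mathbb L(\mathcal H)$ such that
$$\Pi_s(\beta_g(f))=(\beta_{K_sg}\otimes\kappa_{s,g})\Delta f\qquad(g\in V,\ f\in\mathcal S). \tag{9}$$
It satisfies
$$\Pi_s\circ\alpha_g=(\alpha_{K_sg}\otimes\operatorname{Ad}W_s(g))\circ\Pi_s,\qquad\Pi_0(a)=a\otimes1.$$
Moreover $\Pi_1=(\beta_0\otimes\mathrm{id})\circ\delta$, where $\delta:\mathcal A(H)\to\mathcal S\otimes\mathcal Q_1$ is a $*$-homomorphism with
$$\delta(\beta_g(f))=(\mathrm{id}\otimes\kappa_{1,g})\Delta f.$$

*Proof.* Represent $\mathcal A(H)$ faithfully by evaluation at all points $(x,t)$, and use $\mathcal H=L^2(\Xi,\mu)\otimes\mathcal F$. At the point $(x,t)$, the right side of (9) is multiplication by the function
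$$q\longmapsto f\big(c(y-\iota g)\big)\in\mathrm{Cl}(H\oplus\mathbb R\oplus H),$$
where
$$y=\big(x,\,t,\,(r_n(s)\sigma_nq_n)_n\big),\qquad \iota g=(K_sg,0,L_sg).$$

The map $\iota$ is an isometry on $H$. Write $y=\iota x'+t'e$, with $t'\ge0$ and $e$ a unit vector orthogonal to $\iota H$. The isometry $(h,r)\mapsto\iota h+re$ induces a $*$-homomorphism of Clifford algebras. It sends $\beta_g(f)(x',t')$ to $f(c(y-\iota g))$, simultaneously for all $g$ and $f$.

Thus at each $(x,t)$ and almost every $q$, formula (9) is the restriction of a $*$-homomorphism defined on $\mathcal A(H)$. So (9) does not increase the norm of any $*$-polynomial in the generators, and $\Pi_s$ exists.

The remaining identities are checked on generators, using (8). The map $\delta$ exists because $K_1=0$ and $\beta_0$ is injective. ∎

## 6. Products at a fixed Sobolev exponent

Call an action of $G=\Gamma\times V$ on a $C^*$-algebra *tame* if every orbit map is norm continuous on $\Gamma\times\{\|g\|_V\le R\}$ for every $R$, where the ball carries its weak topology.

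Kasparov's technical theorem holds for tame actions. The use of compactness of bounded sets for this purpose is due to Takata [T2, §4.4]. The proof below follows Higson [Hi].

**Lemma 6.1.** Let $\mathcal J$ be a separable $G$-$C^*$-algebra, and let $\mathfrak A$ be a separable invariant $C^*$-subalgebra of its multiplier algebra. Assume that both actions are tame. Let $\mathfrak B$ and $\mathfrak D$ be separable sets of homogeneous multipliers with
$$\mathfrak A\mathfrak B\subset\mathcal J,\qquad[\mathfrak D,\mathfrak A]\subset\mathfrak A.$$
Then there is an even multiplier $M$ with $0\le M\le1$ and
$$M\mathfrak A\subset\mathcal J,\qquad(1-M)\mathfrak B\subset\mathcal J,\qquad[M,\mathfrak D]\subset\mathcal J,$$
such that $h\mapsto h(M)-M$ is a norm continuous map $G\to\mathcal J$.

*Proof.* Let $\Gamma_n$ be increasing compact sets whose interiors cover $\Gamma$. Put $Z_n=\Gamma_n\times\{\|g\|_V\le n\}$. This is compact when the ball carries its weak topology.

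Let $(e_i)$ be an even approximate unit of $\mathfrak A$. By tameness, the functions $h\mapsto h(e_i)$ form an approximate unit of $C(Z_n,\mathfrak A)$, as do the constant functions $e_i$. Their difference therefore tends weakly to zero. For $d\in\mathfrak D$, the bounded sequence $[e_i,d]$ tends to zero strictly in $\mathfrak A$, hence weakly. By Mazur's theorem, convex combinations make finitely many such expressions simultaneously small in norm. The same argument applies to $\mathcal J$, with arbitrary multipliers in place of $d$.

Take dense sequences $(a_j)$, $(b_j)$, $(d_j)$ in $\mathfrak A$, $\mathfrak B$, $\mathfrak D$. Choose even positive contractions $e_n\in\mathfrak A$ such that
$$\|(1-e_n)a_j\|,\quad\|[e_n,d_j]\|,\quad\|h(e_n)-e_n\|<2^{-n}\qquad(j\le n,\ h\in Z_n).$$
Next choose an increasing even approximate unit $(v_n)$ of $\mathcal J$, with $v_0=0$, and put $z_n=(v_n-v_{n-1})^{1/2}$. By the preceding paragraph and uniform continuity of the square root, we can arrange that
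$$\|z_ne_nb_j\|,\ \|[z_n,a_j]\|,\ \|[z_n,b_j]\|,\ \|[z_n,d_j]\|,\ \|h(z_n)-z_n\|<2^{-n}$$
for $n\ge2$, $j\le n$ and $h\in Z_n$.

Define the strictly convergent sum $M=\sum z_n(1-e_n)z_n$. Then $1-M=\sum z_ne_nz_n$. The series for $Ma_j$, $(1-M)b_j$ and $[M,d_j]$ converge absolutely in $\mathcal J$. The series for $h(M)-M$ converges in $\mathcal J$ uniformly on each $Z_n$. This proves continuity, because every point of $G$ has a neighborhood contained in some $Z_n$. ∎

Now let $A$ be a separable $G$-$C^*$-algebra. Let $\mathbf x=(E,\pi,F,u)$ be a $G$-cycle for $(A,B)$ with any multiplier. No tameness is assumed. Define the Hilbert $C(I,B)$-module
$$\mathcal E=\{\xi\in C(I,E\otimes\mathcal H):\xi(0)\in E\otimes\Omega\},$$
and put
$$\mathcal U_{(\gamma,g)}(s)=u_{(\gamma,K_sg)}\otimes W_s(g).$$
This family is strongly continuous on $\mathcal E$, and it is multiplicative up to scalar functions of $s$. Conjugation by $\mathcal U$ is therefore an action of $G$, which we write as $h(\cdot)$.

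Put $F_1=1\otimes\Phi$ and $F_2=F\otimes1$, and set
$$\mathcal K_0=\{k\in C(I,\mathbb K(\mathcal H)):k(0)\in\mathbb Cp\},\qquad\mathcal K_E=C(I,\mathbb K(E)).$$
Let $\mathcal C$ be the closed span of the functions $s\mapsto\pi(a(s))\otimes Y(s)$, with $a\in C(I,A)$ and $Y\in\mathcal Q$. It is a $C^*$-algebra. The operators $F_1$, $F_2$ and the algebras $1\otimes\mathcal K_0$, $\mathcal K_E\otimes1$, $\mathcal C$ all act adjointably on $\mathcal E$.

Let $M$ be an even operator on $\mathcal E$ with $0\le M\le1$, and put $N=1-M$. Call $M$ *admissible* if:

* **(a)** $M(1\otimes\mathcal K_0)$ and $N(\mathcal K_E\otimes1)$ consist of compact operators;
* **(b)** $M$ commutes modulo compact operators with $\mathcal C$, $F_1$ and $F_2$;
* **(c)** $h(M)-M$ is compact and norm continuous in $h\in G$.

Call an operator on $E\otimes\mathcal H$ *admissible at 1* if it satisfies these conditions with all the data evaluated at $s=1$. Since $K_1=0$, this notion depends only on the restriction of $\mathbf x$ to $\Gamma$.

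**Lemma 6.2.** If $M$ is admissible, then
$$F_M=M^{1/2}F_1+N^{1/2}F_2$$
satisfies (3), including the continuity condition, for every $z\in\mathcal C$. The same holds at $s=1$ if $M$ is admissible at 1.

*Proof.* Conditions (a)–(c) pass to square roots. Take $z=\pi(a)\otimes Y$ with $a$ and $Y$ homogeneous, and write $\equiv$ for equality modulo compact operators. Since $F_1$ and $F_2$ anticommute,
$$z(F_M^2-1)\equiv-M(1\otimes p)z+Nz(F_2^2-1),$$
$$z(F_M-F_M^*)\equiv N^{1/2}z(F_2-F_2^*),$$
$$[F_M,z]\equiv\pm M^{1/2}\big(\pi(a)\otimes[\Phi,Y]\big)+N^{1/2}\big([F,\pi(a)]\otimes Y\big).$$
All these terms are compact, by (a), Lemma 5.1(3), and (3) for $\mathbf x$. Next,
$$\begin{aligned}h(F_M)-F_M={}&\big(h(M^{1/2})-M^{1/2}\big)h(F_1)+\big(h(N^{1/2})-N^{1/2}\big)h(F_2)\\&+M^{1/2}\big(h(F_1)-F_1\big)+N^{1/2}\big(h(F_2)-F_2\big).\end{aligned}$$

The product of a norm continuous compact-valued function and a bounded strictly continuous function is norm continuous. So the first three terms are compact and continuous, by (a), (c) and Lemma 5.1(2).

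For the last term, write $zN^{1/2}=[z,N^{1/2}]+N^{1/2}z$. The commutator is compact, so its contribution is compact and continuous. For $h=(\gamma,g)$, the function
$$s\mapsto\pi(a(s))\big((\gamma,K_sg)(F)-F\big)$$
belongs to $\mathcal K_E$ and depends continuously on $h$. Condition (a) then handles $N^{1/2}z(h(F_2)-F_2)$.

The calculation at $s=1$ is identical. ∎

**Lemma 6.3.** There is an admissible $M$ with $M(0)=0$. Its value $M(1)$ is admissible at 1.

*Proof.* We apply Lemma 6.1 with
$$\mathcal J=C_0((0,1],\mathbb K(E\otimes\mathcal H)),\qquad\mathfrak A=\mathcal J+1\otimes\mathcal K_0.$$
Let $\mathfrak B$ consist of the homogeneous elements of $\mathcal K_E\otimes(1-p)$. Let $\mathfrak D$ consist of $F_1$, $F_2$, and the homogeneous elements of $\pi(C(I,A))\otimes1$ and of $1\otimes\mathcal Q$.

The action on $\mathcal J$ is tame. For elements supported in some $[s_0,1]$ with $s_0>0$, the required continuity follows from (7) and Lemma 5.1(1), and such elements are dense. The action on $1\otimes\mathcal K_0$ involves only $W_s(g)$, so it is tame by Lemma 5.1(1).

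We have $\mathfrak A\mathfrak B\subset\mathcal J$, because $k(0)(1-p)=0$ for $k\in\mathcal K_0$. Each element of $\mathfrak D$ either graded-commutes with $1\otimes\mathcal K_0$ or multiplies it into itself. Hence $[\mathfrak D,\mathfrak A]\subset\mathfrak A$.

Let $M$ be the resulting multiplier of $\mathcal J$. We have
$$\mathcal E=C(I,E)\otimes\Omega+C_0((0,1],E\otimes\mathcal H),\qquad M(1\otimes p)\in\mathcal J.$$
So $M$ defines an operator on $\mathcal E$, with $M(0)=0$. Operators on $\mathcal E$ are determined by their values for $s>0$, and $\mathcal J\subset\mathbb K(\mathcal E)$. This gives (b), (c) and the first half of (a).

For $l\in\mathcal K_E$,
$$N(l\otimes1)=N\big(l\otimes(1-p)\big)+N(l\otimes p).$$
The first summand lies in $\mathcal J$. The second is compact because $l\otimes p\in\mathbb K(\mathcal E)$. This proves the second half of (a). Evaluation at $s=1$ gives the last assertion. ∎

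## 7. Proof of Theorem C(1)

Throughout this section, we tensor the maps of Lemma 5.2 with $\mathrm{id}_P$ and move $P$ into the middle tensor factor.

**Construction of the inverse.** Let $\mathbf y=(E,\pi,F,u)$ be a $\Gamma$-cycle for $(\mathcal S\otimes P,B)$ with multiplier $\tau_0$. Let $V$ act trivially on it. By Lemma 6.3 there is an operator $M$ admissible at 1. Set
$$\Psi(\mathbf y)=\big(E\otimes\mathcal H,\ (\pi\otimes\mathrm{id})\circ\delta,\ F_M,\ u_\gamma\otimes W_1(g)\big).$$
By (8) and Lemmas 5.2 and 6.2, this is a $G$-cycle for $(\mathcal A(H)\otimes P,B)$ with multiplier $\tau$.

Its class does not depend on $M$. Indeed, the straight path between two choices is admissible at 1 for the constant homotopy of $\mathbf y$.

The construction also applies to any homotopy of cycles $\mathbf y$, with $C(I,B)$ in place of $B$. The chosen operator restricts at both ends of that homotopy to operators admissible at 1. So $\Psi$ is well defined on homotopy classes.

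**The identity $\beta^*\Psi=\mathrm{id}$.** Form $\mathcal E$ for $\mathbf y$, and take $M$ from Lemma 6.3. Represent $\mathcal S\otimes P$ on $\mathcal E$ by the family
$$(\pi\otimes\mathrm{id})\circ(\mathrm{id}\otimes\kappa_{s,0})\circ\Delta.$$
This representation is $\Gamma$-equivariant and takes values in $\mathcal C$. By Lemma 6.2, $F_M$ makes it a homotopy of $\Gamma$-cycles.

At $s=0$, the module is $E\otimes\Omega\cong E$, the representation is $\pi$, and the operator is $F$. So this end is $\mathbf y$. At $s=1$ we obtain $\beta^*\Psi(\mathbf y)$.

**The identity $\Psi\beta^*=\mathrm{id}$.** Let $\mathbf x=(E,\pi,F,u)$ be any $G$-cycle for $(\mathcal A(H)\otimes P,B)$ with multiplier $\tau$. Form $\mathcal E$ and $\mathcal U$, and take $M$ from Lemma 6.3. Since
$$\omega(K_sg,K_sg')+\omega(L_sg,L_sg')=\omega(g,g'),$$
equation (8) shows that $\mathcal U$ has multiplier exactly $\tau$.

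Represent $\mathcal A(H)\otimes P$ by the family $(\pi\otimes\mathrm{id})\circ\Pi_s$. It is $G$-equivariant by Lemma 5.2. It takes values in $\mathcal C$: approximate $\Delta f$ in (9) by finite sums of elementary tensors, and use the norm continuity of $s\mapsto\beta_{K_sg}(f')$ for $f'\in\mathcal S$.

By Lemma 6.2, $F_M$ makes this a homotopy of $G$-cycles. Its value at $s=0$ is $\mathbf x$.

At $s=1$, the action is $u_\gamma\otimes W_1(g)$ and $\Pi_1=(\beta_0\otimes\mathrm{id})\circ\delta$. The operator $M(1)$ is admissible at 1 for $\mathbf x$, and hence also for $\beta^*\mathbf x$. So the value at $s=1$ is $\Psi(\beta^*\mathbf x)$.

The homomorphism $\beta^*$ is therefore bijective. ∎

## 8. Proper $LT$-spaces

Return to $\Gamma=T\times\pi_1(T)$ and $\varepsilon<\infty$. Put $\mathrm{Cl}(X)=C_0(X,\mathrm{Cl}(TX))$.

For $y\in X$, let $O_y$ be the $\varepsilon$-ball about $y$. Let $\Theta_y$ be Clifford multiplication on $O_y$ by the radial vector field $y'\mapsto-\log_{y'}y$. The Bott homomorphism of $X$ is
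$$\beta^X_y:\mathcal S\to\mathcal S\otimes\mathrm{Cl}(X),\qquad\beta^X_y(f)=f(\mathsf t\otimes1+1\otimes\Theta_y),$$
extended by zero outside $O_y$. Here $\mathsf t$ is the coordinate on $(-\varepsilon,\varepsilon)$.

We use three known results.

* **Kasparov's first Poincaré duality** [K, §4]. Let a second countable locally compact group $\Gamma'$ act isometrically on the complete Riemannian manifold $X$. Let $\theta\in RKK_{\Gamma'}(X;\mathbb C,\mathrm{Cl}(X))$ be the class of the field $(\mathrm{Cl}(O_y),\Theta_y/\varepsilon)_y$. Then the product with $\theta$ is an isomorphism $KK_{\Gamma'}(\mathrm{Cl}(X),B)\to RKK_{\Gamma'}(X;\mathbb C,B)$.
* **The algebra $\mathcal S$** [T2, §2.3]. The classes $b_\pm=[(\mathcal S,\pm\mathsf t/\varepsilon)]\in KK(\mathbb C,\mathcal S)$ together form a $KK$-equivalence from $\mathbb C^2$ to $\mathcal S$.
* **The product decomposition** [T2, §5.2]. There is an equivariant isomorphism $\mathcal A(\mathcal M_k)\cong\mathcal A(U_k)\otimes\mathrm{Cl}(X)$, under which $\beta_{(y,0)}=(\beta_0\otimes\mathrm{id})\circ\beta^X_y$.

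**Lemma 8.1.** Pull-back along $\{\beta^X_y\}$ is an isomorphism
$$\mathrm{PD}_X:KK_\Gamma^{\tau_0}(\mathcal S\otimes\mathrm{Cl}(X),B)\to RKK_\Gamma^{\tau_0}(X;\mathcal S,B).$$

*Proof.* First consider the untwisted groups for the central extension $\Gamma'$ of $\Gamma$ defined by $\tau_0$. Put $\theta_+=\theta$. Let $\theta_-$ be the class obtained by replacing $\Theta_y$ with $-\Theta_y$. It is the image of $\theta$ under the grading automorphism of $\mathrm{Cl}(X)$, so the product with $\theta_-$ is also an isomorphism.

We claim that
$$b_\pm\otimes_{\mathcal S}[\beta^X]=b_\pm\otimes_{\mathbb C}\theta_\pm. \tag{10}$$
This is the family version of a calculation in [T2, §2.3]. On the field $\mathcal S\otimes\mathrm{Cl}(O_y)$, put $T_1=\mathsf t/\varepsilon\otimes1$ and $T_2=1\otimes\Theta_y/\varepsilon$. These operators anticommute, and their squares are scalar functions. For $r\in I$, set
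$$Z_r=T_1+\big(r+(1-r)(1-T_1^2)^{1/2}\big)T_2.$$
We have $Z_r^2\ge1$ wherever $T_1^2=1$ or $T_2^2=1$. Thus $\pm Z_r/\max(1,|Z_r|)$ is an invariant operator homotopy.

At $r=0$ this is the standard formula for the right side of (10) [Bl, Proposition 18.10.1]. At $r=1$ the operator is an involution outside the region $T_1^2+T_2^2<1$. We may therefore restrict to the submodule supported in that region without changing the class. The restricted cycle is the push-forward of $b_\pm$ along $\beta^X$. This proves (10).

Split the source and target of $\mathrm{PD}_X$ using $(b_+,b_-)$. By (10), $\mathrm{PD}_X$ becomes the direct sum of the products with $\theta_+$ and $\theta_-$. So it is an isomorphism for $\Gamma'$.

Finally, averaging the operator over the central circle and taking the weight-one submodule retracts the $\Gamma'$-equivariant groups onto the $\tau_0$-twisted groups. The inclusions and retractions commute with $\mathrm{PD}_X$. A retract of an isomorphism is an isomorphism. ∎

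**Lemma 8.2.** Restriction to $X\times\{0\}$ is an isomorphism
$$\mathrm{res}:RKK^\tau_{LT_m}(X\times U_m;\mathcal S,B)\to RKK^{\tau_0}_\Gamma(X;\mathcal S,B).$$

*Proof.* Over the locally compact space $X$, fields of cycles correspond to Kasparov's cycles by taking $C_0$-sections.

Given a $\Gamma$-equivariant field over $X$, pull it back to $X\times U_m$. Let $(\gamma,g)$ act from the fiber at $(y,g')$ to the fiber at $(\gamma y,g+g')$ by $e^{i\omega(g,g')}u_\gamma$. This action has multiplier $\tau$. The construction respects homotopies and is a right inverse of $\mathrm{res}$.

Conversely, take a field of cycles over $X\times U_m$. The maps $u_g:E_{(y,0)}\to E_{(y,g)}$ form an equivariant isomorphism of fields of bimodules, from the pull-back of its restriction to the field itself. By the equivariance axiom for cycles,
$$\pi_{(y,g)}(f)\big(F_{(y,g)}-u_gF_{(y,0)}u_g^{-1}\big)$$
is a continuous field of compact operators for each $f\in\mathcal S$. The straight path between the two fields of operators is therefore a homotopy. ∎

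**Proof of Theorem A.** Take $H=U_k$, $V=U_m$ and $P=\mathrm{Cl}(X)$. Choose an orthonormal eigenbasis $(v_j)$ of $\ell$, with eigenvalues $\ell_j$. The pairs
$$n^{-k}\cos(n\theta)\,v_j,\qquad n^{-k}\sin(n\theta)\,v_j$$
decompose $H$ into blocks as in §2, with
$$\rho_{n,j}=n^{k-m},\qquad\omega_{n,j}=\ell_j\,n^{1-2k}.$$
Both sequences are bounded, since $m\ge k\ge\frac12$. The sum $\sum\rho_{n,j}^2$ is finite exactly when $m>k+\frac12$.

Theorem C(2) gives assertion 2. The product decomposition gives
$$\mathrm{res}\circ\mathrm{PD}_m=\mathrm{PD}_X\circ\beta^*.$$
Assertion 1 now follows from Theorem C(1) and Lemmas 8.1 and 8.2. Lemma 8.2 also identifies the target. ∎

**Proof of Corollary B.** The maps $\mathrm{PD}_m$ commute with restriction from $m$ to any $m'\ge m$. By Lemma 8.2, these restrictions are isomorphisms on the targets. Theorem A(1) now gives assertion 1.

For $m>k+\frac12$, assertion 1 shows that the index element comes from a unique $LT_m$-equivariant class. By (2), that class is $\mathrm{PD}_m^{-1}(1_{\mathcal S}\otimes[\mathcal L])$.

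The index element is nonzero. Indeed, by (2) its image under PD restricts at a point to $1\in KK(\mathcal S,\mathcal S)\cong M_2(\mathbb Z)$. For $k\le m\le k+\frac12$, the $LT_m$-equivariant group is zero by Theorem A(2), so the index element cannot come from it. ∎
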